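\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\supp}{\operatorname{supp}}

\title[Nondivergence parabolic equations with memory]{H\"older continuity and its failure for nondivergence parabolic equations with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nondivergence equations with a time derivative of order $\alpha$ and a diffusion of order $2\sigma$, both with measurable coefficients. We prove a weak Harnack inequality and a H\"older estimate, uniform as $\alpha\to1$ and $\sigma\to1$, when one of the two operators is nearly local or has nearly constant coefficients. This includes the Caputo derivative with any uniformly elliptic second order operator. Without such a condition H\"older continuity fails, for every $\alpha,\sigma\in(0,1)$.
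\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the regularity of solutions to
\begin{equation}\label{e:main}
\begin{aligned}
&\sup_k\inf_l\; c_\alpha\int_0^\infty \frac{u(x,t)-u(x,t-h)}{h^{1+\alpha}}\,b^{kl}(x,t,h)\,dh\\
&\qquad-\sup_i\inf_j\;(1-\sigma)\int_{\R^n}\frac{\delta(u,x,t,y)}{|y|^{n+2\sigma}}\,a^{ij}(x,t,y)\,dy=f.
\end{aligned}
\end{equation}
Here $c_\alpha=\alpha/\Gamma(1-\alpha)$ and $\delta(u,x,t,y)=u(x+y,t)+u(x-y,t)-2u(x,t)$. The coefficients are measurable, $a^{ij}$ is even in $y$, and
\[
\lambda_1\le b^{kl}\le\Lambda_1,\qquad \lambda_2\le a^{ij}\le\Lambda_2 .
\]
For $b^{kl}\equiv1$ the first term is the Caputo derivative $\partial_t^\alpha u$ in Marchaud form. We include the local limits $\alpha=1$ and $\sigma=1$.

For $\alpha=\sigma=1$ H\"older continuity is the theorem of Krylov and Safonov \cite{ks80}; see \cite{w92,is13} for viscosity solutions. Estimates uniform as $\sigma\to1$ were obtained in \cite{cs09} for elliptic equations and in \cite{cd14,ss16} for $\alpha=1$. With a fractional time derivative, equations in divergence form were treated in \cite{z13,acv16}. In nondivergence form Allen \cite{a1} proved H\"older continuity for the Caputo derivative, by the method of \cite{s11}. In \cite{a2} he allowed a linear memory term whose kernel is independent of $x$ and has a symmetry property. Both results are uniform as $\alpha\to1$, but not as $\sigma\to1$. Both papers ask whether \eqref{e:main} has a H\"older estimate under the kernel bounds alone, and \cite{a1} asks for one that is uniform in both limits.

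We show that the answer is yes near the local limits and no in general. Put
\[
\fd:=\min\Big\{1-\alpha,\ 1-\sigma,\ \frac{\Lambda_1}{\lambda_1}-1,\ \frac{\Lambda_2}{\lambda_2}-1\Big\}.
\]
Fix $\omega\in(0,1)$, and assume
\begin{equation}\label{e:range}
\omega\le\alpha,\sigma\le1,\qquad \omega\le\lambda_i\le\Lambda_i\le\omega^{-1}\quad(i=1,2).
\end{equation}
Our first result (Theorems \ref{t:harnack} and \ref{t:holder}) is that there is $\fd_0=\fd_0(n,\omega)>0$ such that the weak Harnack inequality and the H\"older estimate hold whenever $\fd\le\fd_0$, with constants depending only on $n$ and $\omega$. In particular:
\begin{itemize}
\item For the Caputo derivative $\fd=0$, so the estimate of \cite{a1} holds uniformly for all $\alpha,\sigma\in[\omega,1]$.
\item For the full equation \eqref{e:main} the estimate holds uniformly once \emph{either} $\alpha$ or $\sigma$ is close to $1$.
\item The Krylov--Safonov estimate holds for $\partial_t^\alpha u-a_{ij}(x,t)u_{x_ix_j}=f$ with measurable uniformly elliptic coefficients and bounded $f$. To our knowledge this is new even for fixed $\alpha<1$.
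\end{itemize}
Our second result (Theorem \ref{t:counter}) is that the condition on $\fd$ cannot be removed. For every $n\geq1$ and $\alpha,\sigma\in(0,1)$ there are ellipticity constants for which linear equations \eqref{e:main} with $f=0$ have bounded continuous solutions that violate any prescribed modulus of continuity.

The number $\fd_0$ and the H\"older exponent come from compactness and are not explicit. We do not locate the exact threshold between the two results. When $\fd>\fd_0$, the theorem of \cite{a2} for its special kernels is not contained in ours.

\subsection{Motivation}
Equations that are nonlocal in both variables describe random walks with long jumps and long waiting times \cite{mk00}. If the trapping of the walker depends on its position, then the memory kernel depends on $x$. Rough kernels also arise when two solutions of a nonlinear equation are subtracted. An estimate that uses only the kernel bounds is therefore the starting point of a nonlinear theory.

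\subsection{The Memory Term}
At a point $(x,t)$ the equation sees $u$ only on the slice $\R^n\times\{t\}$ and the half line $\{x\}\times(-\infty,t)$. Both sets have measure zero. In this respect \eqref{e:main} resembles the operators that jump along coordinate axes, for which Bass and Chen \cite{bc10} proved H\"older estimates when the coefficients are continuous. With rough kernels there is a further difficulty. Jiang and Xu \cite{jx26} showed that the integral Aleksandrov--Bakelman--Pucci estimate fails for the spatial operator, using coefficients that oscillate on many scales. Our counterexample uses a related concentration effect in both variables at once. It is built from explicit Riesz products.

For the positive result we do not prove a uniform measure estimate directly. When $\fd=0$ we show only that a supersolution which is infinite almost everywhere is infinite everywhere, with no control in terms of the parameters. A stopping time argument and compactness then turn this qualitative fact into a weak Harnack inequality that is uniform in a neighborhood of $\{\fd=0\}$.

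\subsection{Notation}
\begin{itemize}
\item $z=(x,t)$ is a point of $\R^{n+1}$.
\item $\fp=(\alpha,\sigma,\lambda_1,\Lambda_1,\lambda_2,\Lambda_2)$, and $\cK_\omega$ is the compact set of $\fp$ satisfying \eqref{e:range}. In Sections \ref{s:viscosity}--\ref{s:holder} we take $\fp\in\cK_\omega$.
\item A constant is \emph{universal} if it depends only on $n$ and $\omega$.
\item $C_b^\infty$ denotes the smooth functions that are bounded together with each derivative.
\item $D_0=(0,1)^{n+1}$. For a box $D$, the concentric dilate by the factor $a$ is $aD$.
\end{itemize}

\subsection{Outline}
Section \ref{s:viscosity} introduces the extremal operator and its supersolutions. Section \ref{s:barrier} contains a barrier estimate and the qualitative lemma for $\fd=0$. We prove the weak Harnack inequality in Section \ref{s:harnack} and the H\"older estimate in Section \ref{s:holder}. The counterexample is in Section \ref{s:counter}, which can be read independently.

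\section{Viscosity Solutions and Extremal Operators}\label{s:viscosity}
For $\phi\in C_b^\infty$ and $\alpha,\sigma<1$ we use the extremal operators of \cite{a2,cs09},
\begin{align*}
\cT^+\phi(x,t)&:=c_\alpha\int_0^\infty\frac{\Lambda_1(\phi(x,t)-\phi(x,t-h))_+-\lambda_1(\phi(x,t)-\phi(x,t-h))_-}{h^{1+\alpha}}\,dh,\\
\cM^-\phi(x,t)&:=(1-\sigma)\int_{\R^n}\frac{\lambda_2\,\delta(\phi,x,t,y)_+-\Lambda_2\,\delta(\phi,x,t,y)_-}{|y|^{n+2\sigma}}\,dy .
\end{align*}
For $\alpha=1$ and for $\sigma=1$ we put, respectively,
\[
\cT^+\phi:=\Lambda_1(\phi_t)_+-\lambda_1(\phi_t)_-,\qquad
\cM^-\phi:=\frac12\int_{S^{n-1}}\big(\lambda_2(\phi_{ee})_+-\Lambda_2(\phi_{ee})_-\big)\,de .
\]
The operator $\cP:=\cT^+-\cM^-$ is subadditive and positively homogeneous, and $|\cP\phi|\le C\|\phi\|_{C^2}$ with $C$ universal. On $(0,1)$ the measures $c_\alpha h^{-\alpha}dh$ and $2(1-\sigma)r^{1-2\sigma}dr$ tend to the unit mass at $0$ as $\alpha,\sigma\to1$. Hence $\cP\phi(z)$ is jointly continuous in $(\fp,z)\in\cK_\omega\times\R^{n+1}$.

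Let $u$ be bounded and lower semicontinuous on $\R^{n+1}$, let $\Omega$ be open, and let $F\ge0$. We say that $\phi\in C_b^\infty$ \emph{touches} $u$ at $z$ if $\phi\le u$ everywhere and $\phi(z)=u(z)$. We write $\cP u\ge-F$ in $\Omega$ if $\cP\phi(z)\ge-F$ whenever $\phi$ touches $u$ at a point $z\in\Omega$. A bounded function that is continuous only in $\Omega$ is replaced by its lower semicontinuous envelope. If $\Omega\subset\{t<0\}$, the values of $u$ for $t\ge0$ play no role, because $\phi$ can be lowered there without changing $\cP\phi(z)$.

A bounded viscosity solution of \eqref{e:main} in the sense of \cite{a1,cs09}, with $|f|\le F$, satisfies
\begin{equation}\label{e:pucci}
\cP u\ge-F,\qquad \cP(-u)\ge-F .
\end{equation}
We use nothing else about the equation. The case $\sigma=1$ contains all uniformly elliptic second order operators, for suitable $\lambda_2,\Lambda_2$. Indeed, the second moments of an ellipsoid give, for every positive definite matrix $S$,
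\[
S=c(n)(\det S)^{-1/2}\int_{S^{n-1}}e\otimes e\,\langle S^{-1}e,e\rangle^{-(n+2)/2}\,de .
\]

\begin{proposition}\label{p:basic}
Let $\cP u\ge-F$ in $\Omega$.
\begin{enumerate}
\item For every constant $M$, $\cP\min\{u,M\}\ge-F$ in $\Omega$.
\item Let $\zeta\in C_b^\infty$ vanish in $\Omega$. If $v$ is bounded and lower semicontinuous, $v=u$ in $\Omega$, and $v\le u+\zeta$, then $\cP v\ge-F-\sup_\Omega|\cP(-\zeta)|$ in $\Omega$.
\item If $\phi$ touches $u$ at $(x,t)\in\Omega$, then
\begin{align*}
\cP\phi(x,t)\ge-F&+\lambda_1c_\alpha\int_0^\infty\frac{(u-\phi)(x,t-h)}{h^{1+\alpha}}\,dh\\
&+2\lambda_2(1-\sigma)\int_{\R^n}\frac{(u-\phi)(x+y,t)}{|y|^{n+2\sigma}}\,dy,
\end{align*}
where a term is omitted if the corresponding operator is local.
\item The function $u(x_0+rx,t_0+ht)$ satisfies the inequality in the rescaled set, with $F$ multiplied by $h^\alpha$ and $\lambda_2,\Lambda_2$ multiplied by $h^\alpha r^{-2\sigma}$. This does not change $\fd$.
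\end{enumerate}
\end{proposition}

\begin{proof}
In (1) a test function either touches $u$ or has a global maximum at the contact point, and then $\cP\phi\ge0$ there. In (2), if $\phi$ touches $v$, then $\phi-\zeta$ touches $u$. For (3), write $u-\phi$ as a pointwise limit of $\zeta_k\in C_c^\infty$ with $0\le\zeta_k\le u-\phi$. Then $-F\le\cP\phi+\cP\zeta_k$ at $(x,t)$, and Fatou's lemma applies. Part (4) is a change of variables.
\end{proof}

For nonnegative functions $u_\nu$ we use the half-relaxed limit of Barles and Perthame \cite{bp87},
\[
{\liminf}_*\,u_\nu(z):=\liminf_{\nu\to\infty,\ z'\to z}u_\nu(z').
\]

\begin{lemma}\label{l:limit}
Let $\fp_\nu\to\fp$ in $\cK_\omega$, with operators $\cP_\nu$ and $\cP$. If $0\le u_\nu\le M$ and $\cP_\nu u_\nu\ge-F$ in $\Omega$, then $u={\liminf}_*\,u_\nu$ satisfies $\cP u\ge-F$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\phi$ touch $u$ at $z_0\in\Omega$, and put
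\[
\phi_R(z)=\phi(z)-(2\|\phi\|_\infty+2)\frac{|z-z_0|^2}{R^2+|z-z_0|^2}.
\]
Then $u-\phi_R$ has a strict minimum $0$ at $z_0$, and $u_\nu-\phi_R\ge1$ for $|z-z_0|\ge R$. Along a subsequence, $u_\nu-\phi_R$ therefore attains its global minimum at points $z_\nu\to z_0$. Thus $\cP_\nu\phi_R(z_\nu)\ge-F$. Let $\nu\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Barriers and Null Sets}\label{s:barrier}
The first lemma carries a lower bound forward in time. It holds for all $\fp\in\cK_\omega$.

\begin{lemma}\label{l:barrier}
Let $0<\eta<1\le R$ and $t_0+\eta<t_1\le t_0+4$. If $u\ge0$ and $\cP u\ge-F$ in $B_{R+\eta}(x_0)\times(t_0,t_1)$, then
\[
\inf_{B_\eta(x_0)\times(t_0,t_0+\eta)}u\le C\Big(\inf_{B_R(x_0)\times(t_0+\eta,t_1)}u+F\Big),
\]
with $C$ depending only on $n,\omega,\eta,R$.
\end{lemma}

\begin{proof}
Assume $(x_0,t_0)=0$ and $F>0$, and let $U=B_\eta\times(0,\eta)$. We construct a barrier that does not depend on $\fp$. By continuity it suffices to check its inequalities for $\alpha,\sigma<1$.

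Let $\varrho(t)$ be smooth and nondecreasing, equal to $-1$ for $t\le\eta/4$ and to $(R+\eta/2)^2$ for $t\ge\eta/2$. Put $E=\exp(p(\varrho(t)-|x|^2))$ with $p\ge12\eta^{-2}$. Then $E(x,t)-E(x,t-h)\le Cp\min\{h,1\}E(x,t)$, and
\[
\delta(E,x,t,y)=2E\big(e^{-p|y|^2}\cosh(2p\,x\cdot y)-1\big)\ge-2pE\min\{|y|^2,1\}.
\]
If $|x|\ge\eta$, $|y|\le\eta/4$ and $|x\cdot y|\ge|x||y|/2$, then the expression in parentheses is at least $c(p\eta|y|)^2$. To see this, treat $p\eta|y|\le2$ and $p\eta|y|\ge2$ separately. Hence $\cP E\le(Cp-cp^2)E$ for $|x|\ge\eta$. Fix $p$ so that this is negative.

Let $H$ be smooth and convex, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Put $W=H(E-1)$. By convexity $\cP W\le H'(E-1)\cP E\le0$ for $|x|\ge\eta$. For a nonincreasing $g(t)\ge0$ we have
\begin{equation}\label{e:product}
\cP(gW)\le g\,\cP W-\lambda_1c_\alpha\int_0^\infty\frac{g(t-h)-g(t)}{h^{1+\alpha}}\,W(x,t-h)\,dh .
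\end{equation}
Take $\Psi=e^{-Kt}W\in C_b^\infty$. Then $\cP\Psi\le0$ for $|x|\ge\eta$. If $|x|<\eta\le t$, then $W(x,t-h)\ge c$ for $h\le\eta/2$, so $\cP\Psi\le e^{-Kt}(C-cK)$. Fix $K$ so that this is negative, and normalize $\sup\Psi=1$. Now $\cP\Psi\le0$ on $\{\Psi>0\}\setminus U$, and $\Psi\ge c$ on $B_R\times[\eta,4]$.

Let $\chi(t)\in[0,1]$ be a smooth nonincreasing cutoff that vanishes from some time $t_2<t_1$ on. As in \eqref{e:product}, $\cP(\chi\Psi)\le\chi\cP\Psi$. Let $\ell(t)\ge0$ be a nondecreasing function in $C_b^\infty$ with large constant slope on $[-1,4]$, so that $\cP(-\ell)\le-2$ for $0\le t\le4$. Put $\Phi=(\inf_Uu)\chi\Psi-F\ell$. If $u-\Phi$ took a negative value, it would attain its minimum in $\{\chi\Psi>0\}\setminus U$. There $\cP\Phi\le-2F$, a contradiction. So $u\ge\Phi$. Since $\chi$ may equal $1$ up to any time less than $t_1$, the lemma follows.
\end{proof}

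The next lemma is the only place where the four quantities in $\fd$ enter. Its constant is not claimed to be uniform. The use of Proposition \ref{p:basic}(3) follows Silvestre \cite{s11}.

\begin{lemma}\label{l:null}
Suppose $\fd=0$. There is $M=M(n,\fp)$ with the following property. If $u\ge0$, $\cP u\ge-1$ in $D_0$, and $u\ge M$ almost everywhere in $D_0$, then $u>1$ in $\frac12D_0$.
\end{lemma}

\begin{proof}
First let $\alpha=\sigma=1$. Dividing by the coefficient of the time derivative, we see that $u$ is a viscosity supersolution of a uniformly parabolic Pucci equation with bounded right hand side. The classical weak Harnack inequality \cite{w92,is13} says that, for some $\epsilon>0$, the $L^\epsilon$ norm of such a function on an earlier subcylinder is at most $C(u(z)+1)$, where $z$ is the vertex of the cylinder. It extends to lower semicontinuous $u$ by inf-convolution. This gives $M\le C(u(z)+1)$ for $z\in\frac12D_0$, as required.

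Otherwise one of the following holds:
\begin{itemize}
\item[(A)] $\alpha<1$, and $\sigma=1$ or $\lambda_2=\Lambda_2$;
\item[(B)] $\sigma<1$, and $\alpha=1$ or $\lambda_1=\Lambda_1$.
\end{itemize}
In these cases put, respectively,
\begin{align*}
Z&=\Big\{x\in[0,1]^n:\int_0^{1/8}u(x,s)\,ds\le \frac M{16}\Big\},\\
Z&=\Big\{t\in[0,1]:\int_{(0,1/8)^n}u(y,t)\,dy\le \frac M{2\cdot8^n}\Big\}.
\end{align*}
The set $Z$ is compact by Fatou's lemma and null by Fubini's theorem. We say that a point of $D_0$ lies over $Z$ if its relevant coordinate belongs to $Z$.

Fix $\psi\in C_c^\infty(\frac34D_0)$ with $0\le\psi\le3$ and $\psi=3$ on $\frac12D_0$, and let $K=2+\sup|\cP\psi|$. We claim that there is $\phi\in C_b^\infty$, depending only on $x$ in case (A) and only on $t$ in case (B), such that
\begin{equation}\label{e:corrector}
|\phi|\le\tfrac12,\qquad\cP\phi\le1\ \text{ in }D_0,\qquad\cP\phi\le-K\ \text{ over }Z .
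\end{equation}
Take $g\in C_c^\infty$ with $0\le g\le1$, $g=1$ on $Z$, and $|\supp g|$ small.

In case (B) let
\[
\phi(t)=-\frac{K}{\lambda_1\Gamma(\alpha)}\int_{-\infty}^t(t-s)^{\alpha-1}g(s)\,ds .
\]
Then $\cP\phi=-Kg$ and $|\phi|\le C|\supp g|^\alpha$.

In case (A) with $\sigma<1$ we have $\cM^-=-c(-\Delta)^\sigma$. Let $\phi=-(K+1)(1+c(-\Delta)^\sigma)^{-1}g$, so that $\cP\phi=-(K+1)g-\phi$. The resolvent is convolution with an integrable function, so $\phi\to0$ uniformly as $|\supp g|\to0$.

In case (A) with $\sigma=1$, take a ball $B\supset[0,1]^n$. A smooth positive right hand side for the Monge--Amp\`ere equation in $\overline B$ gives a smooth convex solution with zero boundary values \cite{cns84}. Solve $\det D^2\phi=(K'g+\eta)^n$ in this way, with $\eta>0$. By convexity $\cP\phi=-c\Delta\phi\le-cnK'g$, and we choose $K'=K/(cn)$. Aleksandrov's maximum principle gives $|\phi|\le C\|K'g+\eta\|_{L^n(B)}$, which is small with $\eta$ and $|\supp g|$. Multiply $\phi$ by a cutoff supported in $B$ and equal to $1$ near $[0,1]^n$. This proves the claim.

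Suppose now that $u\le1$ at a point of $\frac12D_0$. Then $u-\psi-\phi$ has a minimum $-m\le-\frac32$, attained at some $z\in\supp\psi$. The function $\Phi=\psi+\phi-m$ touches $u$ at $z$, and
\[
-1\le\cP\Phi(z)\le K-2+\cP\phi(z).
\]
By \eqref{e:corrector}, $z$ does not lie over $Z$, and $\cP\Phi(z)\le K-1$. Outside $\supp\psi$ we have $u-\Phi\ge u$. So Proposition \ref{p:basic}(3) and the definition of $Z$ give $\cP\Phi(z)\ge-1+cM$, with $c=c(n,\fp)>0$. This is impossible if $M>K/c$.
\end{proof}

\section{Weak Harnack Inequality}\label{s:harnack}
Let $\tau=1/16$, $A=10n$, and
\[
r_k=2^{-\lfloor2k/\sigma\rfloor},\qquad h_k=2^{-\lfloor4k/\alpha\rfloor}\qquad(k\ge0).
\]
Then $r_k^{2\sigma}\in[\tau^k,4\tau^k]$ and $h_k^\alpha\in[\tau^k,2\tau^k]$. The ratios $r_{k+1}/r_k$ and $h_{k+1}/h_k$ lie in $[c,1/4]$ with $c>0$ universal. The \emph{boxes of generation} $k$ are the open cells of the grid $r_k\mathbb Z^n\times h_k\mathbb Z$ that lie in $D_0$. Partitions are understood up to null sets. For such a box put $D^+=D+(0,2h_k)$, so that $D^+\subset AD$. If $D'\subset D$, then $aD'\subset aD$ for $a\ge1$.

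Until Theorem \ref{t:harnack} we assume that $u\ge0$ and $\cP u\ge-F$ in $AD_0$, with $F>0$. Put
\[
m(D)=\inf_{2AD}u,\qquad p(D)=\inf_{D^+}u .
\]
We define the \emph{excess} of a box recursively, by
\begin{equation}\label{e:excess}
e(D_0)=p(D_0)+F,\qquad e(D')=\tau e(D)+p(D')-m(D)
\end{equation}
for each child $D'$ of $D$. Note that $p(D')\ge m(D')\ge m(D)$. Let $D_0\supset D_1\supset\dots\supset D_k=D$ be the ancestors of $D$, and write $m_j=m(D_j)$ and $m_{-1}=0$. By induction,
\begin{equation}\label{e:lower}
e(D)\ge p(D)-m(D),\qquad e(D)\ge\tau^kF+\sum_{j=0}^k\tau^{k-j}(m_j-m_{j-1}).
\end{equation}
Let $\Theta_D$ be the map $(x,t)\mapsto(x_D+r_kx,t_D+h_kt)$ of $D_0$ onto $D$, and put
\[
w_D=\frac{(u-m(D))_+\circ\Theta_D}{e(D)} .
\]

\begin{lemma}\label{l:normal}
There are universal constants $C$ and $C_0\geq 1$ such that the following holds for every box $D$. We have $\inf_{D_0^+}w_D\le1$, and $\cP'w_D\ge-C$ in $AD_0$, where $\cP'$ has parameters in $\cK_{\omega/4}$ and the same $\alpha,\sigma,\fd$. For each child $D'$ of $D$,
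\begin{equation}\label{e:step}
\tau e(D)\le e(D')\le C_0e(D).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is in \eqref{e:lower}. Fix a smooth $\zeta\in[0,1]$ that vanishes on $AD_0$ and equals $1$ outside $2AD_0$. Put $\zeta_j=\zeta\circ\Theta_{D_j}^{-1}$, so that $|\cP(-\zeta_j)|\le C\tau^{-j}$. Since $u\ge m_j$ in $2AD_j$ and $u\ge0$ everywhere,
\[
(u-m_k)_+\le u-m_k+\sum_{j=0}^k(m_j-m_{j-1})\zeta_j .
\]
Proposition \ref{p:basic}(2) and \eqref{e:lower} give $\cP(u-m_k)_+\ge-C\tau^{-k}e(D)$ in $AD$. The second assertion follows by rescaling.

The set $\Theta_D^{-1}(D'^+)$ contains a cylinder of universal size and lies in $(0,1)^n\times(0,\frac32)$, while $D_0^+=(0,1)^n\times(2,3)$. Lemma \ref{l:barrier} for $w_D$, with $R=\sqrt n$, gives $p(D')-m(D)\le Ce(D)$. This proves \eqref{e:step}.
\end{proof}

The excess may grow from a box to a child. The main step is that on average its logarithm decreases, provided we stop at suitable generations.

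\begin{lemma}\label{l:stop}
There are universal constants $\fd_0>0$ and $N\in\mathbb N$ such that, if $\fd\le\fd_0$, every box $D$ has a partition $\mathcal F$ into boxes between $1$ and $N$ generations below $D$ with
\begin{equation}\label{e:log}
\sum_{G\in\mathcal F}|G|\log\frac{e(G)}{e(D)}\le-|D| .
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. For each $\nu\in\mathbb N$ there are then parameters with $\fd\le1/\nu$, a supersolution, and a box $D^\nu$ that has no such partition with $N=\nu$. Let $w_\nu=w_{D^\nu}$. We may assume that the rescaled parameters of Lemma \ref{l:normal} converge. The limit has $\fd=0$, and from now on $\alpha,\sigma,\cP$ refer to it.

The map $\Theta_{D^\nu}^{-1}$ sends the descendants of $D^\nu$ to nested partitions of $D_0$. For each $j$ there are finitely many possibilities for the $j$th partition. After a diagonal argument, each partition is independent of $\nu$ for large $\nu$. Let $G_j(z)$ be the box of the $j$th limiting partition that contains $z$. Its sides are comparable to $\tau^{j/(2\sigma)}$ in space and $\tau^{j/\alpha}$ in time. For a box $G$ of these partitions let $e_\nu(G)=e(\Theta_{D^\nu}G)/e(D^\nu)$. By \eqref{e:step} we may assume that $e_\nu(G)\to\bar e(G)\in(0,\infty)$ for every $G$. By \eqref{e:excess}, for each child $G'$ of $G$,
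\[
e_\nu(G')=\tau e_\nu(G)+\inf_{G'^+}w_\nu-\inf_{2AG}w_\nu .
\]
Let $w={\liminf}_*\,w_\nu$, a lower semicontinuous function with values in $[0,\infty]$. Since $G'^+$ is open and $\overline{2AG}$ is compact,
\begin{equation}\label{e:limitstep}
\bar e(G')\le\tau\bar e(G)+\inf_{G'^+}w-\min_{\overline{2AG}}w
\end{equation}
whenever the last term is finite.

Lemmas \ref{l:barrier} and \ref{l:normal} give $\inf_{\frac14D_0}w_\nu\le C$. So $w\le C$ at some point of $\frac12D_0$. Enlarge $C$ so that it is also the constant of Lemma \ref{l:normal}. By Proposition \ref{p:basic}(1) and Lemma \ref{l:limit}, $\cP\min\{w/C,M\}\ge-1$ in $D_0$ for every $M$. Lemma \ref{l:null} now shows that $w$ is finite on a subset of $D_0$ of positive measure.

Lebesgue's differentiation theorem holds for the doubling quasi-metric given by $\max\{|x|^{2\sigma},|t|^\alpha\}$. Let $z$ be a Lebesgue point of $\arctan w$ with $w(z)<\infty$ that lies on none of the grids. The box $G_j(z)^+$ fills a fixed fraction of a ball that shrinks to $z$, so $\limsup_j\inf_{G_j(z)^+}w\le w(z)$. By lower semicontinuity, the minimum of $w$ over $\overline{2AG_j(z)}$ tends to $w(z)$. Thus \eqref{e:limitstep} gives
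\[
\bar e(G_{j+1}(z))\le\tau\bar e(G_j(z))+o(1),
\]
and $\bar e(G_j(z))\to0$. By Egorov's theorem this convergence is uniform on a set $E\subset D_0$ of positive measure. In particular there is $M\ge1$ with $\bar e(G_j(z))\le M$ for all $j$ and all $z\in E$.

Choose $\eta\in(0,1)$ with $\log(C_0M)+|E|\log\eta<-1$. Then choose $N\ge1$ so that $\bar e(G_N(z))\le\eta$ on $E$. Subdivide $D_0$ repeatedly, stopping at a box $G$ when $\bar e(G)>M$ or when $G$ has generation $N$. Every box of the resulting partition has $\bar e(G)\le C_0M$. Those that meet $E$ have generation $N$ and $\bar e(G)\le\eta$. Hence
\[
\sum_G|G|\log\bar e(G)\le\log(C_0M)+|E|\log\eta<-1 .
\]
The sum is finite, so the inequality holds with $e_\nu$ in place of $\bar e$ for large $\nu\ge N$. This contradicts the choice of $D^\nu$.
\end{proof}

\begin{theorem}\label{t:harnack}
There are universal constants $\fd_0,\epsilon,C>0$ such that the following holds if $\fp\in\cK_\omega$ and $\fd\le\fd_0$. If $u\ge0$ in $\R^n\times(-\infty,0)$ and $\cP u\ge-F$ in $B_4\times(-4,0)$, then
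\[
\Big(\int_{B_1\times(-3,-2)}u^\epsilon\Big)^{1/\epsilon}\le C\Big(\inf_{B_1\times(-1,0)}u+F\Big).
\]
\end{theorem}

\begin{proof}
We first work in the setting of the preceding lemmas. By \eqref{e:step} the logarithms in \eqref{e:log} are bounded in absolute value by a universal constant. Since $\exp s\le1+s+s^2$ for $|s|\le1$, there is a universal $\epsilon\in(0,1)$ with
\[
\sum_{G\in\mathcal F}|G|\,e(G)^\epsilon\le(1-\epsilon/2)|D|\,e(D)^\epsilon .
\]
Apply Lemma \ref{l:stop} repeatedly to obtain partitions $\mathcal F_0=\{D_0\},\mathcal F_1,\dots$ of $D_0$. Let $g_l=e(G)$ on each $G\in\mathcal F_l$. Then $\int_{D_0}g_l^\epsilon\le(1-\epsilon/2)^le(D_0)^\epsilon$.

For almost every $z\in D_0$ let $D_k$ be the box of generation $k$ containing $z$. Lower semicontinuity gives $m(D_k)\to u(z)$. By \eqref{e:lower} and \eqref{e:step},
\[
u(z)=\sum_{k\ge0}(m_k-m_{k-1})\le\sum_{k\ge0}e(D_k)\le NC_0^N\sum_{l\ge0}g_l(z).
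\]
Raise this to the power $\epsilon$ and integrate:
\begin{equation}\label{e:box}
\Big(\int_{D_0}u^\epsilon\Big)^{1/\epsilon}\le Ce(D_0)=C\Big(\inf_{D_0^+}u+F\Big).
\end{equation}

Now let $u$ be as in the theorem. We may assume $F>0$. Cover $B_1\times(-3,-2)$ by a universal number of translates $D$ of $(0,r)^n\times(0,r^{2\sigma/\alpha})$. Here $r$ is universal and so small that $AD\subset B_{5/4}\times(-\frac{13}4,-\frac74)$. Apply the rescaled form of \eqref{e:box} to each $D$. Then bound $\inf_{D^+}u$ by Lemma \ref{l:barrier}, with $R=5/2$, and sum.
\end{proof}

\section{H\"older Continuity}\label{s:holder}
The passage from Theorem \ref{t:harnack} to the H\"older estimate is the usual iteration with tails, as in \cite{cs09,s11}. For $k\in\mathbb Z$ let
\[
\cC_k=B_{8\rho^k}\times(-8\rho^{2\sigma k/\alpha},0),
\]
where $\rho$ is universal and so small that $\cC_1\subset B_1\times(-1,0)$.

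\begin{lemma}\label{l:osc}
There are universal constants $\kappa,F_0>0$ such that the following holds if $\fd\le\fd_0$. Let $0\le u\le1$ for $t<0$. If $u$ is continuous in $\cC_0$ and satisfies \eqref{e:pucci} there with $F=F_0$, then $\operatorname{osc}_{\cC_k}u\le\rho^{\kappa k}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
We construct nested intervals $[a_k,b_k]$ of length $\rho^{\kappa k}$ that contain $u(\cC_k)$, starting from $[0,1]$. Suppose this is done up to $k$, and put
\[
v(x,t)=\rho^{-\kappa k}\big(u(\rho^kx,\rho^{2\sigma k/\alpha}t)-a_k\big).
\]
Replacing $u$ by $1-u$ if necessary, we may assume that $v\ge\frac12$ on at least half of $B_1\times(-3,-2)$.

Fix $\zeta\in C_b^\infty$, $\zeta\geq0$, that vanishes on $B_4\times(-4,0)$ and equals $1$ on $\{t<0\}\setminus\cC_0$. Put $\zeta_j(x,t)=\zeta(\rho^{j-1}x,\rho^{2\sigma(j-1)/\alpha}t)$. Since $a_{l+1}-a_l\le(1-\rho^\kappa)\rho^{\kappa l}$, we have
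\[
v_+\le v+(1-\rho^\kappa)\sum_{j=1}^k\rho^{-\kappa j}\zeta_j\qquad\text{for }t<0 .
\]
Also $|\cP(-\zeta_j)|\le C\rho^{2\sigma(j-1)}$. For $\kappa\le\omega$, Proposition \ref{p:basic} gives $\cP v_+\ge-F_0-C\kappa$ in $B_4\times(-4,0)$. By Theorem \ref{t:harnack}, $v\ge c-F_0-C\kappa$ in $\cC_1$, with $c>0$ universal. If $F_0$ and $\kappa$ are small, this is at least $1-\rho^\kappa$. We may then take $b_{k+1}=b_k$ and $a_{k+1}=b_k-\rho^{\kappa(k+1)}$.
\end{proof}

\begin{theorem}\label{t:holder}
There are constants $\fd_0,\kappa,C>0$, depending only on $n$ and $\omega$, such that the following holds under \eqref{e:range} if $\fd\le\fd_0$. Let $u$ be bounded in $\R^n\times(-\infty,0]$ and continuous in $B_2\times(-2,0]$. Suppose that in $B_2\times(-2,0)$ it is a viscosity solution of \eqref{e:main} with $|f|\le F$, or more generally that it satisfies \eqref{e:pucci}. Then for all $(x,t),(y,s)\in B_1\times(-1,0]$,
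\[
|u(x,t)-u(y,s)|\le C\big(\|u\|_{L^\infty}+F\big)\big(|x-y|^\kappa+|t-s|^{\kappa\alpha/(2\sigma)}\big).
\]
\end{theorem}

\begin{proof}
Assume $s\le t$, and move $(x,t)$ to the origin. Rescale by $(r,r^{2\sigma/\alpha})$, with $r$ small and universal, so that \eqref{e:pucci} holds in $\cC_0$. Divide by $2\|u\|_{L^\infty}+F/F_0$ and add $\frac12$. If the image of $(y,s)$ lies in $\overline{\cC_1}$, the estimate follows from Lemma \ref{l:osc} and continuity. Otherwise it follows from the bound on $u$.
\end{proof}

\begin{remark}
As in \cite{a1}, solutions of \eqref{e:main} may grow at infinity. If $|u|\le M(1+|x|+|t|)^{\omega/2}$, multiply $u$ by a compactly supported cutoff equal to $1$ on $B_3\times(-3,0]$. This changes $f$ by at most $CM$ in $B_2\times(-2,0]$. So the theorem holds with $M$ in place of $\|u\|_{L^\infty}$.
\end{remark}

\section{Failure of H\"older Continuity}\label{s:counter}
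Fix $\alpha,\sigma\in(0,1)$, and let $n=1$ until the last paragraph. We call
\[
Lu(z)=\int_0^\infty\frac{u(x,t-h)-u(x,t)}{h^{1+\alpha}}\,b(z,h)\,dh+\int_0^\infty\frac{\delta(u,x,t,y)}{y^{1+2\sigma}}\,a(z,y)\,dy
\]
\emph{admissible} if $1\le a,b\le\Lambda$, where $\Lambda=\Lambda(\alpha,\sigma)$ is fixed in Lemma \ref{l:super}. Let $L_0$ be the operator with $a=b=1$. We will find two supersolutions, each of which is small somewhere in every unit square, but which are never small at the same point. The first lemma provides symmetric jumps from any point into two small disjoint subsets of $\T=\R/\mathbb Z$.

\begin{lemma}\label{l:profile}
There are a smooth $\psi:\T\to[-1,1]$ with $|\supp\psi|\le10^{-3}$, and smooth functions $\rho_\pm:\T\times\R\to[0,\infty)$ supported in $1<y<3$, such that $\int\rho_\pm(\xi,y)\,dy=1$ and
\[
\psi(\xi+y)=\psi(\xi-y)=\pm1\qquad\text{whenever }\rho_\pm(\xi,y)>0 .
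\]
\end{lemma}

\begin{proof}
The middle third Cantor set $Z_+$ is null and satisfies $Z_++Z_+=\T$. Let $U\subset\T\setminus Z_+$ be open and dense with $|U|<10^{-4}$. Then $U+U=\T$. Exhaust $U$ by open sets with closure in $U$. By compactness of $\T$ there is a compact $Z_-\subset U$ with $Z_-+Z_-=\T$. Choose $\psi$ equal to $\pm1$ near $Z_\pm$, with small support.

Take smooth $\chi_\pm\ge0$, positive on $Z_\pm$ and supported in $\{\psi=\pm1\}$. Take $\vartheta\in C_c^\infty(1,3)$, nonnegative and positive on $[\frac32,\frac52]$. Since $2\xi\in Z_\pm+Z_\pm$, the function $\chi_\pm(\xi+y)\chi_\pm(\xi-y)\vartheta(y)$ has positive integral in $y$ for every $\xi$. Divide by this integral to get $\rho_\pm$.
\end{proof}

\begin{lemma}\label{l:super}
There are $\Lambda$ and $C$, depending only on $\alpha$ and $\sigma$, such that for every $N\ge1$ there are admissible operators $L_\pm$ and positive functions $V_\pm\in C_b^\infty$ with
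\[
L_\pm V_\pm\le C,\qquad V_+V_-\ge4^N .
\]
Each of $V_\pm$ is at most $1$ somewhere in every unit square.
\end{lemma}

\begin{proof}
Let $q$ be large, $\beta=q^{1/(2\sigma)}$, $\gamma=q^{1/\alpha}$, and $\phi_\pm=(4q)^{(1\mp\psi)/2}$. Then $\phi_\pm\ge1$, $\phi_\pm=1$ on $\{\psi=\pm1\}$, and $\phi_+\phi_-=4q$. We drop the sign from the notation and define
\[
A_j(x)=\prod_{l=1}^j\phi(\beta^lx),\quad B_j(t)=\prod_{l=1}^j\phi(\gamma^lt),\quad W_j=2^{-j}A_jB_j,\quad V=\sum_{j=1}^Nq^{-j}W_j,
\]
with $A_0=B_0=1$. The terms $j=N$ give $V_+V_-\ge(2q)^{-2N}(4q)^{2N}=4^N$. The set $\{\phi=1\}$ contains an interval independent of $q$. For large $q$, nested intervals therefore give a point in every unit square at which $A_N=B_N=1$. There $V\le1$.

\emph{Step 1: estimates for the products.} We state these for $A_i$. The same estimates hold for $B_i$, with $\gamma$ in place of $\beta$. With $C$ independent of $q$ and $i$,
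\begin{equation}\label{e:deriv}
|A_i'|\le C(\log q)\beta^iA_i,\qquad|A_i''|\le C(\log q)^2\beta^{2i}A_i .
\end{equation}
For large $q$ the mean $\bar\phi$ of $\phi$ satisfies $4\bar\phi\le8\sqrt q+16\cdot10^{-3}q\le q/50$. We claim that for $0\le j<i$ and every interval $I$ of length $\beta^{-j-1}$,
\begin{equation}\label{e:mean}
\frac1{|I|}\int_I\frac{A_i}{A_j}\le(q/50)^{i-j}.
\end{equation}
We use an elementary consequence of Fubini's theorem. If $G\ge0$ has mean at most $M$ on all intervals of length $\ell$, and $w\ge0$, then
\begin{equation}\label{e:star}
\int wG\le M\int w^*,\qquad w^*(x)=\sup_{|y|\le\ell}w(x+y).
\end{equation}
For $j=i-1$ the mean in \eqref{e:mean} is $\bar\phi$. To pass from $j+1$ to $j$, apply \eqref{e:star} with $G=A_i/A_{j+1}$, $\ell=\beta^{-j-2}$ and $w=\mathbf 1_I\,\phi(\beta^{j+1}\cdot)$. For large $q$, the function $w^*$ is at most $2\phi(\beta^{j+1}\cdot)$ and is supported in two periods. So $\int w^*\le4\bar\phi|I|$, which proves the claim.

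\emph{Step 2: the added jumps.} With $\rho=\rho_\pm$, define $J=\sum_{j=1}^Nq^jJ_j$, where
\[
J_ju=\frac12\int\rho(\beta^jx,y)\,\delta(u,x,t,\beta^{-j}y)\,dy+\int\rho(\gamma^jt,y)\big(u(x,t-\gamma^{-j}y)-u(x,t)\big)\,dy .
\]
These jumps land at points where the $j$th factor of $A_j$, or of $B_j$, equals $1$. We estimate the terms of $JV=\sum_{i,j}q^{j-i}J_jW_i$. Below, $o(1)$ refers to $q\to\infty$ and is uniform in all other variables. By \eqref{e:deriv}, the functions $A_i$ and $B_i$ with $i<j$ change by a factor $1+o(1)$ over the range of the jumps in $J_j$.

For $i<j$, \eqref{e:deriv} gives
\[
q^{j-i}J_jW_i\le C\big[(\log q)^2(q/\beta^2)^{j-i}+(\log q)(q/\gamma)^{j-i}\big]W_i .
\]
Since $\alpha,\sigma<1$, the sum of these terms over $j>i$ is at most $o(1)W_i$.

For $i=j$ we use $s+s'\le1+ss'$ for $s,s'\in[0,1]$ to get
\[
J_jW_j\le\Big(\frac1{\phi(\beta^jx)}+\frac1{\phi(\gamma^jt)}-2+o(1)\Big)W_j\le\frac12W_{j-1}-W_j+o(1)W_j .
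\]

For $i>j$ we discard the negative terms. On the support of $\rho(\beta^jx,\cdot)$ we have $A_j(x\pm\beta^{-j}y)\le2A_{j-1}(x)\le2A_i(x)$. Apply \eqref{e:star} in the variable $y$, with $w=\rho(\beta^jx,\cdot)$ and $\ell=1/\beta$. Since $\rho$ is smooth and independent of $q$, we have $\int w^*\le2$ for large $q$. By \eqref{e:mean} the spatial part of $J_jW_i$ is at most $4(q/50)^{i-j}W_i$. The same holds for the time part. The sum of $q^{j-i}J_jW_i$ over $j<i$ is therefore at most $\frac8{49}W_i$.

Let $\Sigma=\sum_{i=1}^NW_i$. Since $W_0=1$, we can now fix $q$ so large that
\begin{equation}\label{e:J}
JV\le\tfrac12-\tfrac12\Sigma+\big(\tfrac8{49}+o(1)\big)\Sigma\le\tfrac12-\tfrac14\Sigma .
\end{equation}

\emph{Step 3: the operator $L_0$.} Constants may now depend on $q$, but not on $N$. Split the integral defining $L_0A_i(x)$. The range $y<\beta^{-i}$ contributes at most $Cq^iA_i(x)$, by \eqref{e:deriv}. In the range $\beta^{-j-1}<y<\beta^{-j}$, with $0\le j<i$, we have $A_j(x\pm y)\le CA_i(x)$. By \eqref{e:mean} this range contributes at most $Cq^j(q/50)^{i-j}A_i(x)$. The range $y>1$ contributes at most $C(q/50)^i$. Summing gives $L_0A_i\le Cq^iA_i$. In the same way $L_0B_i\le Cq^iB_i$. Hence $L_0V\le C_1\Sigma$.

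Put $L=L_0+4C_1J$. By \eqref{e:J}, $LV\le2C_1$. The spatial kernel of $q^jJ_j$ is $\frac12q^j\beta^j\rho(\beta^jx,\beta^jy)$. It is supported in $\beta^{-j}<y<3\beta^{-j}$ and is at most $Cy^{-1-2\sigma}$. These intervals are disjoint for different $j$. The same applies in time, so $L$ is admissible with $\Lambda$ independent of $N$.
\end{proof}

We next switch between $L_+$ and $L_-$ according to which supersolution is small.

\begin{lemma}\label{l:switch}
For every $\ell>0$ there are an admissible $L$ and $u\in C_b^\infty$ such that $0\le u\le1$, $|Lu|\le1$, and the oscillation of $u$ on every square of side $\ell$ is at least $\frac12$.
\end{lemma}

\begin{proof}
The scaling $(x,t)\mapsto(r^{1/(2\sigma)}x,r^{1/\alpha}t)$ preserves admissibility. So it suffices to treat unit squares and to obtain $|Lu|\le2\varepsilon$ for an arbitrary $\varepsilon>0$.

Let $R=2^{N-1}$. Let $\theta\in[0,1]$ be a smooth function of $V_+$ that equals $1$ where $V_+\le R$ and $0$ where $V_+\ge2R$. Since $V_+V_-\ge4R^2$, we have $\theta=0$ where $V_-\le R$. The operator $L=\theta L_++(1-\theta)L_-$ is admissible. It has the form $L=L_0+S-K$, where $K$ is a constant and $S$ is a positive operator that preserves $C_b^\infty$, with $S1=K$.

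The operator $L_0$ generates a convolution semigroup of probability measures. So $(\varepsilon+K-L_0)^{-1}$ is convolution with a positive measure of mass $(\varepsilon+K)^{-1}$. Define
\[
u_0=0,\qquad u_{k+1}=(\varepsilon+K-L_0)^{-1}(Su_k+\varepsilon\theta).
\]
Then $u_k\in C_b^\infty$, $0\le u_k\le1$, and $\|u_{k+1}-u_k\|_\infty\to0$ geometrically. For large $k$ the function $u=u_k$ satisfies
\[
|\varepsilon u-Lu-\varepsilon\theta|\le\varepsilon/8 .
\]
In particular $|Lu|\le2\varepsilon$.

Let $w=u-V_-/R$, and suppose $\sup w>0$. Adding small bump functions to $w$, we find points $z_i$ with $w(z_i)\to\sup w$ and $\limsup Lw(z_i)\le0$. For large $i$ we have $V_-(z_i)<R$, so $\theta=0$ and $L=L_-$ at $z_i$. At these points
\[
\varepsilon w\le\varepsilon u\le Lu+\varepsilon/8\le Lw+C/R+\varepsilon/8 .
\]
Hence in every case $u\le V_-/R+\frac18+C/(\varepsilon R)$. In the same way $1-u\le V_+/R+\frac18+C/(\varepsilon R)$. For large $N$ it follows that $u\le\frac14$ where $V_-\le1$, and $u\ge\frac34$ where $V_+\le1$.
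\end{proof}

This already rules out an a priori estimate for smooth solutions. Gluing gives a single solution of a homogeneous equation.

\begin{theorem}\label{t:counter}
Let $n\ge1$ and $\alpha,\sigma\in(0,1)$. There are constants $0<\lambda_i\le\Lambda_i$, depending only on $n,\alpha,\sigma$, with the following property. For every modulus of continuity $\varpi$ there are a linear equation \eqref{e:main} with these ellipticity constants and $f=0$, and a bounded uniformly continuous function $u$, such that:
\begin{enumerate}
\item $u$ is smooth for $t\ne0$, and it solves the equation at every point of $\R^n\times(-1,1)$, with absolutely convergent integrals;
\item $|u(z)-u(z')|/\varpi(|z-z'|)$ is unbounded in every neighborhood of the origin.
\end{enumerate}
In particular $u$ is a viscosity solution, and it need not be H\"older continuous with any exponent.
\end{theorem}

\begin{proof}
Let $n=1$. Fix $\zeta\in C_c^\infty(\frac12,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[0.6,0.9]$. For $k\ge1$ put $\zeta_k(t)=4^{-k}\zeta(2^kt)$. Choose $\ell_k\le2^{-k}/10$ with $k\varpi(2\ell_k)\le4^{-k}$. Let $L_k,u_k$ be given by Lemma \ref{l:switch} for $\ell=\ell_k$, and put
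\[
v=\sum_{k\ge1}\zeta_ku_k .
\]
This function is uniformly continuous, smooth for $t>0$, and zero for $t\le0$, and $0\le v\le1$. Its oscillation is at least $4^{-k}/2$ on a square of side $\ell_k$ within distance $2^{1-k}$ of the origin. So $v$ satisfies (2).

Let $L=L_k$ for $2^{-k-1}<t<2^{-k}$, and $L=L_0$ for all other $t$. Then
\[
L(\zeta_ku_k)=\zeta_kL_ku_k+\int_0^\infty\frac{\zeta_k(t-h)-\zeta_k(t)}{h^{1+\alpha}}\,u_k(x,t-h)\,b(z,h)\,dh .
\]
Since $\alpha<1$, this is bounded by $C\|\zeta_k\|_{C^1}\le C2^{-k}$. Hence $|Lv|\le C$, with $C$ independent of $\varpi$.

It remains to remove the right hand side. Fix $g\in C_c^\infty(-\infty,-1)$ with $g=2$ on $[-3,-2]$ and $g=-2$ on $[-5,-4]$. Put $u=v+g(t)$ and $f=Lu$. In $\R\times(-1,1)$ we have $|f|\le C$ and $0\le u\le1$. At these points add to the time kernel $b(z,h)h^{-1-\alpha}$ the function
\[
\frac{f_-(z)}{2-u(z)}\,\mathbf 1_{[-3,-2]}(t-h)+\frac{f_+(z)}{2+u(z)}\,\mathbf 1_{[-5,-4]}(t-h).
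\]
It is nonnegative, bounded by $C$, and supported in $1<h<6$. So the new coefficient $b$ is still bounded independently of $\varpi$. The new operator applied to $u$ gives $f+f_--f_+=0$. After absorbing the normalizing constants in the coefficients, this is \eqref{e:main}.

For $n>1$ regard $u$ as a function of $(x_1,t)$, and use the coefficients $b(x_1,t,h)$ and $c\,a(x_1,t,|y_1|)$. Since $\int_{\R^{n-1}}|y|^{-n-2\sigma}\,dy'=c(n,\sigma)|y_1|^{-1-2\sigma}$, the equation reduces to the one above.
\end{proof}

\end{document}
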